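\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bT}{{\bf T}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\eps}{\varepsilon}
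\newcommand{\inv}{^{-1}}
\newcommand{\cf}{{\it cf.}}
\newcommand{\ie}{{\it i.e.}}

\begin{document}
\title[Log-concavity of Betti numbers of Springer fibres]
{Log-concavity of the Betti numbers of Springer fibres
for a rectangle and a row}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $u$ be a unipotent element of $\GL_n(\bbC)$ whose Jordan type is the
partition $\mu$ of $n$, and let $\CB_u$ be its Springer fibre, \ie\ the variety
of complete flags in $\bbC^n$ which are fixed by $u$. This variety is paved by
affine spaces \cite{Sp}, so its cohomology lies in even degrees; we write
$b_i(\mu)=\dim H^{2i}(\CB_u,\bbQ)$. The polynomial $\sum_ib_i(\mu)q^i$ is the
Green polynomial of $\GL_n(\bbF_q)$ attached to $\mu$ and to the split torus,
and is also the Hilbert series of the ring studied by Garsia and Procesi
\cite{GP}. For any given $\mu$ it may be computed by a simple recursion (see
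\cite{Fr}), but it is an open problem whether the sequence $(b_i(\mu))_i$ is
always unimodal. In general $\CB_u$ is reducible and the sequence is not
symmetric, so the hard Lefschetz theorem does not answer the question.

Fresse, Mansour and Melnikov \cite{FMM} proved unimodality for the types
$(a,b)$, $(a,b,1)$, $(a,1^b)$ and $(2^2,1^b)$. Precup and Tymoczko
\cite[Question 7.1]{PT}, who quote the cases of two rows and of two columns as
known, ask for an extension to three rows. In each of these families either
there are at most three Jordan blocks, or all blocks but one have size at most
two.

In this work we settle the problem for every $u$ whose Jordan blocks all have
the same size, with at most one exception. Thus $\mu$ consists of $a$ parts
equal to $m$ and one further part $k$, where $a$, $m$ and $k$ are arbitrary. Our
main result (\ref{main} below) is that for such $\mu$ the Betti numbers are
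log-concave, \ie\ $b_i(\mu)^2\ge b_{i-1}(\mu)b_{i+1}(\mu)$, and that
log-concavity persists after the Poincar\'e polynomial of $\CB_u$ is divided by
that of the flag variety of $\GL_a$. This covers all rectangles, as well as
hooks and partitions with two rows. As far as we know, even unimodality had not
been proved for any family of diagrams containing arbitrarily large squares. We
do not solve the problem for all partitions. Among partitions with three rows we
obtain exactly those with two equal rows, and the families $(a,b,1)$ and
$(2^2,1^b)$ of \cite{FMM} are not contained in ours.

The proof replaces $\CB_u$ by a different variety, which is smooth and
irreducible. By the orthogonality of Green polynomials, the Poincar\'e
polynomial of $\CB_u$ is, up to a power of $1-t$ and a normalization, a
specialization of a Hall--Littlewood function (\ref{plancherel}). We show
(\ref{identity}) that this specialization is the fixed point sum of a
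$\bbC^*$-action on a tower of projective bundles, built from chains of lattices
of rank $m$. We also show (\ref{hodge}) that any such fixed point sum, divided
by the appropriate power of $1-t$, is log-concave. For this step we adapt an
idea of Berget, Spink and Tseng \cite{BST}, who obtained the $h$-vector of a
matroid by intersecting the classes of consecutive slices of a cube.

Section 2 collects what we need about Hall--Littlewood functions, and section 3
contains the general result on $\bbC^*$-actions. The towers are constructed in
section 4 and compared with Green polynomials in section 5. The last two
sections give the consequences for Betti numbers, and in the rectangular case
for generalized exponents and for crossings of chord diagrams. All varieties are
complex, and our notation for symmetric functions is that of \cite{Mac}.

\section{Preliminaries}
We say that a real Laurent polynomial $\sum_ih_it^i$ is {\it log-concave} if its
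coefficients are non-negative, the set of $i$ such that $h_i>0$ is an interval,
and $h_i^2\ge h_{i-1}h_{i+1}$ for all $i$. Its coefficients then form a unimodal
sequence. A product of log-concave polynomials is log-concave
\cite[Proposition 2]{St}. We write $[j]=1+t+\dots+t^{j-1}$ and
$[a]!=[1][2]\cdots[a]$; these polynomials are log-concave.

We write $(z)_d=z(z-1)\cdots(z-d+1)$. If $f$ is a function on a finite set
$\Theta$ of integers, its divided difference is
$$\partial_\Theta f=\sum_{z\in\Theta}f(z)
\prod_{z'\in\Theta,\ z'\ne z}(z-z')\inv.$$
It vanishes when $f$ is a polynomial of degree less than $|\Theta|-1$.

Let $P_\mu$ and $Q_\mu$ be the Hall--Littlewood functions with parameter $t$. If
$m_j$ is the multiplicity of $j$ in $\mu$, then
$Q_\mu=P_\mu\prod_{j\ge1}(1-t)^{m_j}[m_j]!$. Define $X_\mu\in\bbZ[t]$ by
$p_1^n=\sum_{|\mu|=n}X_\mu P_\mu$; this is the polynomial $X^\mu_{(1^n)}(t)$ of
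\cite[III.7]{Mac}. The interpretation of Green polynomials by means of Springer
fibres (see \cite{Sp}, \cite{HS}) gives
\begin{equation}\label{betti}
X_\mu=\sum_ib_i(\mu)\,t^{\dim\CB_u-i}.
\end{equation}

Let $\pi$ be the $\bbQ[t]$-algebra homomorphism from symmetric functions to
$\bbQ[t]$ such that $\pi(p_1)=1$ and $\pi(p_j)=0$ for $j>1$. Define $q_j$ by
$$Q(u)=\sum_jq_ju^j=\exp\Bigl(\sum_{j\ge1}(1-t^j)p_ju^j/j\Bigr).$$
Then $\pi(e_j)=1/j!$ and $\pi(q_j)=(1-t)^j/j!$.

\begin{lemma}\label{plancherel}
For any partition $\mu$ of $n$ we have $\pi(Q_\mu)=(1-t)^nX_\mu/n!$.
\end{lemma}
\begin{proof}
The $P_\mu$ and the $Q_\mu$ are dual bases for the scalar product given by
$\langle p_\rho,p_\sigma\rangle=\delta_{\rho,\sigma}z_\rho
\prod_i(1-t^{\rho_i})\inv$ (see \cite[III.4]{Mac}). Hence
$X_\mu=\langle Q_\mu,p_1^n\rangle$ is $n!(1-t)^{-n}$ times the coefficient of
$p_1^n$ in $Q_\mu$, and this coefficient is $\pi(Q_\mu)$.
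\end{proof}

From now on we fix integers $m,k\ge1$ and $a\ge0$. Unless otherwise stated,
$\mu$ is the partition of $n=am+k$ which has $a$ parts equal to $m$ and one
further part $k$. We set
\begin{equation}\label{defR}
R_\mu=\frac{Q_\mu}{(1-t)^a[a]!},\qquad\text{so that}\qquad
\pi(R_\mu)=\frac{(1-t)^{n-a}}{n!}\cdot\frac{X_\mu}{[a]!}.
\end{equation}
Let $v$ be an indeterminate, and let $\tau_+$ and $\tau_-$ be the
$\bbQ[t]$-algebra homomorphisms defined by $\tau_\pm(p_j)=p_j\pm v^j$. We denote
by $\tau_\pm^{(i)}f$ the coefficient of $v^i$ in $\tau_\pm f$. The next lemma
expresses $R_\mu$ in terms of rectangles.

\begin{lemma}\label{addrow}
\begin{enumerate}
\item If $k<m$, then $R_\mu=\tau_+^{(m-k)}P_{(m^{a+1})}$.
\item If $k\ge m$, then $R_\mu=\sum_{i\ge0}q_{k+i}\,\tau_-^{(i)}P_{(m^a)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\tau_+$ adjoins $v$ to the set of variables. When $k<m$, the only
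partition obtained from $(m^{a+1})$ by removing a horizontal strip of size $m-k$
is $\mu$. The branching rule \cite[III, $(5.5')$, $(5.8')$, $(5.14')$]{Mac} then
shows that the right side of (i) is $(1-t)P_\mu$, which is $R_\mu$.

By \cite[III, (2.15)]{Mac}, for any partition $\lambda$ the function $Q_\lambda$
is the coefficient of $u_1^{\lambda_1}u_2^{\lambda_2}\cdots$ in
$$\prod_iQ(u_i)\prod_{i<j}\frac{1-u_j/u_i}{1-tu_j/u_i}.$$
Now $\tau_-Q(u)=Q(u)(1-uv)/(1-tuv)$. Taking $v=u_1\inv$, we obtain
$Q_\mu=\sum_iq_{k+i}\tau_-^{(i)}Q_{(m^a)}$ when $k\ge m$ (this is the vertex
operator formula of \cite{Ji}), whence (ii).
\end{proof}

\section{Torus actions with isolated fixed points and log-concavity}
In this section $Z$ is a smooth irreducible projective variety of dimension $r$,
on which $\bT=\bbC^*$ acts with finitely many fixed points, and $L$ is a
$\bT$-linearized line bundle on $Z$ which is generated by its global sections.
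We identify the characters of $\bT$ with integers, which we call weights.

\begin{definition}\label{defV}
For $p\in Z^\bT$, let $w(p)$ be the weight of the fibre $L_p$, and let $\eu(p)$
be the product of the $r$ weights of the cotangent space at $p$. The {\bf fixed
point sum} of $(Z,L)$ is
$$V_{Z,L}=\sum_{p\in Z^\bT}\frac{t^{w(p)}}{\eu(p)}.$$
\end{definition}

The localization theorem \cite{AB} shows that
\begin{equation}\label{vanishing}
\sum_{p\in Z^\bT}\frac{f(w(p))}{\eu(p)}=0
\quad\text{for any polynomial $f$ of degree less than $r$.}
\end{equation}
Hence $V_{Z,L}$ is divisible by $(1-t)^r$ in $\bbQ[t,t\inv]$. We shall interpret
the coefficients of the quotient as intersection numbers.

For $z\in Z$, let $z_-$ and $z_+$ be the limits of $\theta\inv z$ as
$\theta\in\bT$ tends to $0$ and to $\infty$ respectively. These are fixed
points. By considering the map from $Z$ to projective space given by a basis of
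weight vectors of $H^0(Z,L)$, one sees that $w(z_-)$ and $w(z_+)$ are the least
and the greatest weights of those weight vectors of $H^0(Z,L)$ which do not
vanish at $z$. In particular, for $z$ in a dense open set they are the minimum
and the maximum of $w$ on $Z^\bT$.

Fix an integer $N>0$ which is divisible by all the non-zero differences
$w(p)-w(p')$, and by the orders of all the finite stabilizers of points of $Z$.
For $j\in\bbZ$, let $\Gamma_j$ be the subspace of weight $Nj$ of
$H^0(Z,L^{\otimes N})$.

\begin{lemma}\label{sections}
Let $z\in Z$ and $j\in\bbZ$.
\begin{enumerate}
\item If $w(z_-)\le j\le w(z_+)$, some element of $\Gamma_j$ is non-zero at $z$.
\item An element of $\Gamma_j$ which is non-zero at $z_+$ is non-zero at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_\pm$ be sections of $L$ of weight $w(z_\pm)$ which do not vanish at $z$.
By the choice of $N$ there is an integer $\alpha$ with $0\le\alpha\le N$ such
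that $s_-^\alpha s_+^{N-\alpha}$ has weight $Nj$, which proves (i). Part (ii)
holds because the zero set of a weight vector is closed and $\bT$-stable.
\end{proof}

For $i\in\bbZ$, let $U_i=\{z\in Z\mid w(z_-)\le i<w(z_+)\}$, and suppose that
this set is not empty. Adding to $L$ a small positive rational multiple of an
ample linearized bundle makes it ample, and moves no $w(p)$ across $i+\frac12$.
By the Hilbert--Mumford criterion \cite{MFK}, $U_i$ is both the stable and the
semistable locus of the resulting linearization, shifted by $i+\frac12$. Hence
$Y_i=U_i/\bT$ is an irreducible projective variety of dimension $r-1$, with at
worst finite quotient singularities.

For $y\in\bbZ$, twist the linearization of $L^{\otimes N}$ so that its space of
invariant sections is $\Gamma_y$. By the choice of $N$, the twisted bundle
descends to a line bundle on $Y_i$, and the elements of $\Gamma_y$ descend to
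sections. We denote the first Chern class of this line bundle by $N\lambda_y$.
Kalkman's formula \cite{Ka} for intersection numbers on such a quotient reads
\begin{equation}\label{kalkman}
\lambda_{y_1}\cdots\lambda_{y_{r-1}}=
\sigma\sum_{w(p)\le i}\frac{(y_1-w(p))\cdots(y_{r-1}-w(p))}{\eu(p)},
\end{equation}
where $\sigma>0$ is the order of the generic stabilizer. It is the polarized
form of the formula for the volume of the quotient which results from \cite{DH}.
To illustrate the signs, let $Z=\bbP^r$ with coordinates of weights
$0,1,\dots,r$, let $L=\CO(1)$ and let $i=0$; then $Y_0$ is the weighted
projective space $\bbP(1,\dots,r)$, and both sides are $y_1\cdots y_{r-1}/r!$.

\begin{theorem}\label{hodge}
Write $V_{Z,L}=(1-t)^rh$, where $h=\sum_ih_it^i$.
\begin{enumerate}
\item If $r\ge3$, then for all $i$ we have $h_i\ge0$ and
\begin{equation}\label{strong}
\bigl(h_i+(r-2)h_{i-1}\bigr)\bigl(h_i+(r-2)h_{i+1}\bigr)\le(r-1)^2h_i^2.
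\end{equation}
\item For any $r$, the Laurent polynomial $h$ is log-concave.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $r\ge3$ and fix $i$. Expanding $(1-t)^{-r}$ as a power series, we
find
\begin{equation}\label{coefh}
(r-1)!\,h_i=\sum_{w(p)\le i}\eu(p)\inv\prod_{j=i+1}^{i+r-1}(j-w(p)).
\end{equation}
Let $J=\{i+2,\dots,i+r-2\}$, a set with $r-3$ elements, and put
$$g(y,y')=\frac1{(r-1)!}\sum_{w(p)\le i+1}
\frac{(y-w(p))(y'-w(p))}{\eu(p)}\prod_{j\in J}(j-w(p)).$$
This function is symmetric, and affine in each variable. Write $y_0=i+1$ and
$y_1=i+r-1$. Applying \ref{coefh} to $i-1$, $i$ and $i+1$, and noting that the
additional terms which occur in $g$ vanish, we get
$$h_{i-1}=g(y_0-1,y_0),\qquad h_i=g(y_0,y_1),\qquad h_{i+1}=g(y_1,y_1+1).$$
Since $(r-1)y_0=y_1+(r-2)(y_0-1)$ and $(r-1)y_1=y_0+(r-2)(y_1+1)$, it follows
that
$$(r-1)g(y_0,y_0)=h_i+(r-2)h_{i-1},\qquad
(r-1)g(y_1,y_1)=h_i+(r-2)h_{i+1}.$$
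Thus (i) amounts to the inequalities
\begin{equation}\label{goal}
g(y_0,y_1)\ge0,\qquad g(y_0,y_0)\,g(y_1,y_1)\le g(y_0,y_1)^2.
\end{equation}

Let $U^\circ$ be the open set of those $z$ for which $w(z_-)\le y_0$ and
$w(z_+)\ge y_1$. If it is empty, then either $w(p)>y_0$ for all $p$, or
$w(p)<y_1$ for all $p$. In the first case $g$ is an empty sum. In the second,
the sum may be extended to all of $Z^\bT$, since the terms with $w(p)\in J$
vanish, and $g=0$ by \ref{vanishing}.

We may therefore assume that $U^\circ$ is not empty. It is contained in
$U_{i+1}$; let $Y^\circ$ be its image in $Y=Y_{i+1}$. By \ref{sections}(i), the
linear systems $\Gamma_j$ with $y_0\le j\le y_1$ have no base point on
$Y^\circ$, so they define a morphism from $Y^\circ$ to a product of projective
spaces. Let $\tilde Y$ be the closure of its graph in the product of $Y$ with
these spaces. Then $\tilde Y$ is irreducible and projective, and $\tilde Y\to Y$
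is an isomorphism over $Y^\circ$. Let $\xi_j$ be the pull-back to $\tilde Y$ of
the hyperplane class of the factor which corresponds to $\Gamma_j$. It is nef,
and over $Y^\circ$ the line bundles which define $\xi_j$ and $N\lambda_j$
coincide.

Choose general elements $s_j\in\Gamma_j$ for $j\in J$. Let $S\subset Y$ be their
scheme of common zeros, and let $\tilde S\subset\tilde Y$ be the intersection of
the inverse images of the corresponding hyperplanes. Then $\tilde S$ is empty or
of pure dimension $2$. We claim that $S\subset Y^\circ$. Indeed, if
$z\in U_{i+1}$ is not in $U^\circ$, then $j=w(z_+)$ belongs to $J$. By
\ref{sections}(i), the general section $s_j$ is non-zero at each of the finitely
many fixed points of weight $j$. It is therefore non-zero at $z$ by
\ref{sections}(ii), which proves the claim.

Next, $\tilde S$ is mapped into $S$. For if $s_j$ is non-zero at a point of $Y$,
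then the map defined by $\Gamma_j$ is regular there and takes this point outside
the hyperplane $s_j=0$, so no point of $\tilde S$ lies above it. Hence
$\tilde S$ lies over $Y^\circ$, and may be identified with $S$. It has the
expected dimension and $Y^\circ$ is Cohen--Macaulay, so by \cite[14.1]{Fu} its
fundamental cycle represents both $\prod_{j\in J}N\lambda_j$ on $Y$ and
$\prod_{j\in J}\xi_j$ on $\tilde Y$. Using \ref{kalkman}, we obtain for
$y,y'\in\{y_0,y_1\}$
$$\xi_y\xi_{y'}\prod_{j\in J}\xi_j
=N^{r-1}\lambda_y\lambda_{y'}\prod_{j\in J}\lambda_j
=N^{r-1}\sigma\,(r-1)!\,g(y,y').$$
Since the $\xi_j$ are nef classes on an irreducible projective variety, these
numbers are non-negative, and the second inequality in \ref{goal} is the
Khovanskii--Teissier form of the Hodge index theorem \cite[1.6.3]{La}. This
proves (i).

For (ii), let $d\ge1$, and replace $(Z,L)$ by its product with
$(\bbP^1,\CO(1))$, where the coordinates of $\bbP^1$ have weights $0$ and $d$.
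This multiplies the fixed point sum by $(1-t^d)/d$ and raises $r$ by one, so it
multiplies $h$ by $[d]/d$. Taking $d=1$ repeatedly, we may assume that $r\ge3$.
By the Cauchy--Schwarz inequality, the left side of \ref{strong} is at least
$(h_i+(r-2)\sqrt{h_{i-1}h_{i+1}})^2$, whence $h_{i-1}h_{i+1}\le h_i^2$.

Finally, suppose that $h$ had exactly $d\ge1$ consecutive zero coefficients
between two positive ones. Then $[d]h$ would have a zero coefficient whose two
neighbours are positive. This contradicts the inequality just proved, applied to
$Z\times\bbP^1$.
\end{proof}

\begin{remark}\label{DHremark}
The inequality \ref{strong} is equivalent to the one proved for the $h$-vector
of a matroid of corank $r$ in \cite[Theorem 1.2]{BST}, where the part of the
$\xi_j$ is played by classes of hypersimplices. When $L$ is ample, the
Duistermaat--Heckman density of $(Z,L)$ is the convolution of the sequence
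$(h_i)$ with $r$ copies of the uniform measure on the unit interval. The
log-concavity of that density is due to Graham \cite{Gr} and Okounkov \cite{Ok}.
The point of \ref{hodge} is that the convolution may be removed.
\end{remark}

\section{Chains of lattices and their fixed point sums}
We now construct the varieties to which \ref{hodge} will be applied. For a
vector bundle $\CE$, we denote by $\bbP(\CE)$ the bundle of its one-dimensional
quotients; thus $\CE$ is generated by global sections if and only if the line
bundle $\CO(1)$ on $\bbP(\CE)$ is. Suppose that $\CE$ is linearized, and has
distinct weights $\gamma_0,\gamma_1,\dots$ at some fixed point. Then above that
point $\bbP(\CE)$ has one fixed point for each $c$. There $\CO(1)$ has weight
$\gamma_c$, and the cotangent space of the fibre has the weights
$\gamma_d-\gamma_c$, $d\ne c$.

Let $\bT$ act on $K=\bbC[\varpi]$ so that $\varpi^j$ has weight $j$. We regard
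$K$ as a free module of rank $m$ over $\bbC[\varpi^m]$, and call a submodule of
finite codimension a {\it lattice}. Let $Z_a$ be the variety of chains of
lattices
$$K=W_0\supset W_1\supset\dots\supset W_a,\qquad
\dim W_{i-1}/W_i=1,\qquad\varpi^mW_{i-1}\subset W_i.$$
This is the usual convolution resolution of a Schubert variety in the affine
Grassmannian of $\GL_m$. It carries the linearized vector bundle
$\CE_a=W_a/\varpi^mW_a$ of rank $m$, and the linearized line bundle
$L_a=\det(K/W_a)$. We have
$$Z_{a+1}=\bbP(\CE_a),\qquad L_{a+1}=L_a\otimes\CO(1),$$
so $Z_a$ is smooth, irreducible and projective, of dimension $a(m-1)$. As
$K/W_a$ is a quotient of the trivial bundle $K/\varpi^{ma}K$, the bundle $L_a$
is generated by global sections. Applying this to $L_{a+1}$, we see that
$\CE_a\otimes L_a$ is also generated by global sections.

\begin{definition}\label{defZ}
\begin{enumerate}
\item If $k<m$, let $Z_\mu\subset Z_{a+1}$ be the subvariety of chains such that
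$\varpi^j\in W_1$ for $k<j<m$, and let $L_\mu$ be the restriction of $L_{a+1}$.
\item If $k\ge m$, put $s=k+1-m$. Let $\CF$ be the direct sum of the trivial
bundle on $Z_a$ with weights $0,1,\dots,s-1$, and of $\CE_a$ with its weights
raised by $s$. Let $Z_\mu=\bbP(\CF)$ and $L_\mu=L_a\otimes\CO(1)$.
\end{enumerate}
\end{definition}

In case (i), $Z_\mu$ is the inverse image of a linear subspace $\bbP^k$ of
$Z_1=\bbP^{m-1}$. In case (ii), $\CF$ has rank $k+1$ and $\CF\otimes L_a$ is
generated by global sections. Hence in both cases $Z_\mu$ is a smooth
irreducible projective variety of dimension $a(m-1)+k=n-a$, and $L_\mu$ is
generated by global sections.

Let $\Lambda_a$ be the set of sequences $\beta=(\beta_0,\dots,\beta_{m-1})$ such
that $\beta_c\in c+m\bbN$ for all $c$ and $\sum_c(\beta_c-c)=ma$; here
$0\in\bbN$. The only element of $\Lambda_0$ is $\delta=(0,1,\dots,m-1)$. The
$\bT$-stable lattices of codimension $a$ are the
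$$W_\beta=\bigoplus_c\bbC[\varpi^m]\,\varpi^{\beta_c},\qquad\beta\in\Lambda_a.$$
We write $S(\beta)=\{j\in\bbN\mid\varpi^j\notin W_\beta\}$ and
$w(\beta)=\sum_{j\in S(\beta)}j$.

At a fixed chain which ends with $W_\beta$, the bundle $L_a$ has weight
$w(\beta)$, and $\CE_a$ has the distinct weights $\beta_c$. The quotient of
weight $\beta_c$ corresponds to the lattice $W_{\beta+m\eps_c}$, where
$\eps_0,\dots,\eps_{m-1}$ is the standard basis of $\bbZ^m$. In case (ii), the
weights of $\CF$ at this chain are the $k+1$ elements of
$$\Theta(\beta)=\{0,\dots,s-1\}\cup\{\beta_0+s,\dots,\beta_{m-1}+s\}.$$
It follows that $Z_\mu$ has finitely many fixed points. We denote the fixed
point sum of $(Z_\mu,L_\mu)$ by $V_\mu$.

To compute it, we collect the chains with given ends. For $\alpha\in\Lambda_b$
and $\beta\in\Lambda_{b+a}$, put
$$\Omega(\alpha,\beta)=\sum\ \prod_{j=0}^{a-1}\ \prod_{d\ne c_j}
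(\beta^j_d-\beta^j_{c_j})\inv,$$
where the sum is over all sequences $\alpha=\beta^0,\dots,\beta^a=\beta$ such
that $\beta^{j+1}=\beta^j+m\eps_{c_j}$ for some $c_j$. We also write
$$\omega(\beta)=\frac{\prod_{c<d}(\beta_d-\beta_c)}{\prod_c\beta_c!},\qquad
F_\beta(z)=\prod_c(z-\beta_c),\qquad\eta=(-1)^{m-1}.$$

\begin{lemma}\label{paths}
\begin{enumerate}
\item For $\beta\in\Lambda_a$ we have
$\Omega(\delta,\beta)=\eta^am^aa!\,\omega(\beta)$.
\item For $\beta\in\Lambda_{a+1}$ and $0\le i<m$ we have
$$\Omega(\delta+m\eps_i,\beta)=\eta^{a+1}m^aa!\,\omega(\beta)\prod_c(\beta_c-i).$$
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $a$. Removing the last step of a sequence gives, for $a>0$,
\begin{equation}\label{laststep}
\Omega(\alpha,\beta)=\sum_{\{c\mid\beta_c>c\}}\Omega(\alpha,\beta-m\eps_c)
\prod_{d\ne c}(\beta_d-\beta_c+m)\inv.
\end{equation}
Put $\rho_c=(\beta_c)_m/F_\beta'(\beta_c)$. Then $\rho_c=0$ if $\beta_c=c$,
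while if $\beta_c>c$ the definition of $\omega$ gives
\begin{equation}\label{ratio}
\omega(\beta-m\eps_c)\prod_{d\ne c}(\beta_d-\beta_c+m)\inv
=\eta\,\rho_c\,\omega(\beta).
\end{equation}
Further, we have the partial fraction expansion
\begin{equation}\label{fractions}
\frac{(z)_m}{F_\beta(z)}=1+\sum_c\frac{\rho_c}{z-\beta_c}.
\end{equation}
Comparing the coefficients of $z\inv$ at infinity, we get
$\sum_c\rho_c=\sum_c(\beta_c-c)$, which is $ma$ when $\beta\in\Lambda_a$. As
$\omega(\delta)=1$, part (i) follows from \ref{laststep} and \ref{ratio}.

In (ii) both sides vanish if $\beta_i=i$, so assume that $\beta_i>i$; then
$F_\beta(i)\ne0$. If $a=0$, we have $\beta=\delta+m\eps_i$ and
$\prod_c(\beta_c-i)=m\prod_{d\ne i}(d-i)$. By (i),
$\eta m\,\omega(\beta)=\prod_{d\ne i}(d-i)\inv$, so both sides of (ii) equal
$1$.

Suppose that $a>0$. Setting $z=i$ in \ref{fractions} gives
$\sum_c\rho_c/(\beta_c-i)=1$. Replacing $\beta$ by $\beta-m\eps_c$ multiplies
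$\prod_d(\beta_d-i)$ by $1-m/(\beta_c-i)$, and
$$\sum_c\rho_c\Bigl(1-\frac m{\beta_c-i}\Bigr)=m(a+1)-m=ma.$$
The inductive step now follows from \ref{laststep} and \ref{ratio} as before.
\end{proof}

\begin{proposition}\label{formulaV}
We have
$$\frac{V_\mu}{m^aa!}=\begin{cases}
\displaystyle(-1)^{m-k}\eta^{a+1}\sum_{\beta\in\Lambda_{a+1}}
t^{w(\beta)}\omega(\beta)\,\partial_{\{0,\dots,k\}}F_\beta&\text{if $k<m$,}\\[3ex]
\displaystyle(-1)^k\eta^a\sum_{\beta\in\Lambda_a}
t^{w(\beta)}\omega(\beta)\,\partial_{\Theta(\beta)}(z\mapsto t^z)
&\text{if $k\ge m$.}
\end{cases}$$
\end{proposition}
\begin{proof}
If $k<m$, a fixed chain in $Z_\mu$ has $W_1=W_{\delta+m\eps_i}$ for some
$0\le i\le k$. The cotangent weights of $\bbP^k$ at this point are the $i'-i$
with $0\le i'\le k$ and $i'\ne i$. Hence
$$V_\mu=\sum_{\beta\in\Lambda_{a+1}}t^{w(\beta)}\sum_{i=0}^k
\Omega(\delta+m\eps_i,\beta)\prod_{0\le i'\le k,\ i'\ne i}(i'-i)\inv,$$
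and we apply \ref{paths}(ii). If $k\ge m$, we have similarly
$$V_\mu=\sum_{\beta\in\Lambda_a}t^{w(\beta)}\Omega(\delta,\beta)
\sum_{z\in\Theta(\beta)}t^z\prod_{z'\in\Theta(\beta),\ z'\ne z}(z'-z)\inv,$$
and we apply \ref{paths}(i).
\end{proof}

\section{Green polynomials as fixed point sums}
Our aim in this section is to recognize the sums in \ref{formulaV} as
$\pi(R_\mu)$, up to a power of $t$. For $\beta\in\Lambda_a$ and $d\ge0$, let
$C_d$ be the column vector $(e_{\beta_c-d})_{0\le c<m}$, where $e_j=0$ for
$j<0$, and put
$$D_\beta=\det(C_0,\dots,C_{m-1}).$$
The entries of $\pi(C_d)$ are the numbers $(\beta_c)_d/\beta_c!$, so
$\pi(D_\beta)=\omega(\beta)$ by Vandermonde's formula.

The following expansion is a form of Warnaar's affine Jacobi--Trudi identity
\cite[Theorem 1.1]{Wa}. We include a direct proof, which gives it with the
indexing and signs that we require.

\begin{proposition}\label{rectangle}
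We have
$t^{\binom a2}P_{(m^a)}=\eta^a\sum_{\beta\in\Lambda_a}t^{w(\beta)}D_\beta$.
\end{proposition}
\begin{proof}
It suffices to prove this in $M>ma$ variables $x_1,\dots,x_M$. By
\cite[III, (2.2)]{Mac},
$$P_{(m^a)}=\sum_{|I|=a}\ \prod_{i\in I}x_i^m
\prod_{i\in I,\ i'\notin I}\frac{x_i-tx_{i'}}{x_i-x_{i'}},$$
where $I$ runs over subsets of $\{1,\dots,M\}$. For a sequence
$\nu=(\nu_0,\dots,\nu_{M-1})$ of integers less than $M$, write
$A(\nu)=\det(x_i^{M-1-\nu_j})_{i,j}$, and let $A_0=A(0,1,\dots,M-1)$ be the
Vandermonde determinant. Substituting $tx_{i'}$ for $x_{i'}$ for all
$i'\notin I$ multiplies $A_0$ by
$$t^{\binom{M-a}2}\prod_{i\in I,\ i'\notin I}\frac{x_i-tx_{i'}}{x_i-x_{i'}}.$$
In each monomial of $A_0$ the variables are matched with the column indices
$0,\dots,M-1$, so the sum over $I$ becomes a sum over the sets $S$ of $a$ column
indices. Since
$$\sum_{j\notin S}(M-1-j)-\binom{M-a}2=\sum_{j\in S}j-\binom a2,$$
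we obtain
$$t^{\binom a2}A_0P_{(m^a)}=\sum_{|S|=a}t^{\sum_{j\in S}j}A(\nu^S),$$
where $\nu^S_j=j-m$ if $j\in S$, and $\nu^S_j=j$ otherwise.

Now $A(\nu^S)=0$ unless the entries of $\nu^S$ are distinct. They are distinct
precisely when $j\in S$ and $j\ge m$ imply $j-m\in S$, \ie\ when $S=S(\beta)$
for some $\beta\in\Lambda_a$. In that case the entries of $\nu^S$ and those of
$(\beta_0-m,\dots,\beta_{m-1}-m)$ form complementary subsets of
$\{-m,\dots,M-1\}$. By \cite[I, (1.7) and (3.5)]{Mac}, if both sequences are
rearranged in increasing order, then $A(\nu^S)/A_0$ and $D_\beta$ become the
same Schur function.

It remains to show that the product of the signs of the two rearrangements is
$\eta^a$. This is clear for $\beta=\delta$. On passing from $\beta$ to
$\beta+m\eps_c$, one entry of the first sequence drops from $\beta_c$ to
$\beta_c-m$, and one entry of the second rises from $\beta_c-m$ to $\beta_c$.
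Each of the $m-1$ integers strictly between these two values is an entry of
exactly one of the sequences. So the product of the signs is multiplied by
$\eta$, and the result follows by induction.
\end{proof}

We next apply the two operations of \ref{addrow} to a single determinant.

\begin{lemma}\label{evaluate}
Let $\beta\in\Lambda_b$ for some $b\ge0$.
\begin{enumerate}
\item If $k<m$, then
$\pi(\tau_+^{(m-k)}D_\beta)=(-1)^{m-k}\omega(\beta)\,
\partial_{\{0,\dots,k\}}F_\beta$.
\item If $k\ge m$, then
$\pi\bigl(\sum_iq_{k+i}\tau_-^{(i)}D_\beta\bigr)=(-1)^k\omega(\beta)\,
\partial_{\Theta(\beta)}(z\mapsto t^z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tau_+C_d=C_d+vC_{d+1}$, whence
$$\tau_+^{(m-k)}D_\beta=\det(C_0,\dots,C_{k-1},C_{k+1},\dots,C_m).$$
Newton's interpolation formula gives $F_\beta(z)=\sum_{d=0}^mf_d\,(z)_d$, where
$f_d=\partial_{\{0,\dots,d\}}F_\beta$ and $f_m=1$. Since $F_\beta$ vanishes at
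each $\beta_c$, we have $\pi(C_m)=-\sum_{d<m}f_d\,\pi(C_d)$. When this is
substituted in the last column, only the term $d=k$ contributes, and we get
$(-1)^{m-k}f_k\,\pi(D_\beta)$. This proves (i).

For (ii), we have $\tau_-C_d=\sum_{i\ge0}(-v)^iC_{d+i}$, so that
$\tau_-C_d+v\,\tau_-C_{d+1}=C_d$. Column operations therefore give
$$\tau_-D_\beta=\det(C_0,\dots,C_{m-2},\tau_-C_{m-1}).$$
For $z\in\bbN$, put
$$\varphi(z)=\sum_{j\ge k}\binom zj(t-1)^j=t^z-\sum_{j<k}\binom zj(t-1)^j,$$
and write $\gamma_c=\beta_c+s$, where $s=k+1-m$. The left side of (ii) is a
determinant whose first $m-1$ columns are $\pi(C_0),\dots,\pi(C_{m-2})$, and
whose last column has the entries
$$\sum_{i=0}^{\gamma_c-k}\frac{(-1)^i(1-t)^{k+i}}{(k+i)!\,(\gamma_c-k-i)!}
=\frac{(-1)^k\varphi(\gamma_c)}{\gamma_c!}
=\frac{(-1)^k\varphi(\gamma_c)}{\beta_c!\,(\gamma_c)_s}.$$
Expanding along the last column, we obtain
$$(-1)^k\omega(\beta)\sum_c
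\frac{\varphi(\gamma_c)}{(\gamma_c)_s\prod_{d\ne c}(\gamma_c-\gamma_d)}.$$
Since $s\le k$, the function $\varphi$ vanishes at $0,\dots,s-1$, so the last
sum is $\partial_{\Theta(\beta)}\varphi$. Finally $\varphi(z)-t^z$ is a
polynomial in $z$ of degree less than $k=|\Theta(\beta)|-1$, and is therefore
annihilated by $\partial_{\Theta(\beta)}$.
\end{proof}

\begin{theorem}\label{identity}
Let $\kappa=\binom{a+1}2$ if $k<m$, and $\kappa=\binom a2$ if $k\ge m$. Then
$$V_\mu=\frac{m^aa!}{n!}\,t^\kappa\,(1-t)^{\dim Z_\mu}\,\frac{X_\mu}{[a]!}.$$
\end{theorem}
\begin{proof}
Substitute \ref{rectangle} in \ref{addrow}, and apply $\pi$ to each term by
means of \ref{evaluate}. This shows that $t^\kappa\pi(R_\mu)$ is the right side
of the formula in \ref{formulaV}. The theorem follows from \ref{defR}, since
$\dim Z_\mu=n-a$.
\end{proof}

\section{Application to the Betti numbers of Springer fibres}
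The power of $1-t$ in \ref{identity} is exactly the one which is removed in
\ref{hodge}. This yields our main result.

\begin{theorem}\label{main}
Let $\mu$ be the partition of $n=am+k$ which has $a$ parts equal to $m$ and one
further part $k$, where $a\ge0$ and $m,k\ge1$.
\begin{enumerate}
\item We have $X_\mu=[a]!\,h_\mu$, where $h_\mu\in\bbZ[t]$ is log-concave. If
$r=n-a$ is at least $3$, the coefficients of $h_\mu$ satisfy \ref{strong}.
\item The Betti numbers of the Springer fibre of type $\mu$ satisfy
$b_i(\mu)^2\ge b_{i-1}(\mu)b_{i+1}(\mu)$ for all $i$, and form a unimodal
sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw in section 4 that $(Z_\mu,L_\mu)$ satisfies the hypotheses of section 3.
By \ref{identity}, the quotient $h_\mu=X_\mu/[a]!$ is a positive multiple of
$t^{-\kappa}V_\mu/(1-t)^r$. It is thus a Laurent polynomial, and it lies in
$\bbZ[t]$ because $[a]!$ has constant term $1$. The remaining assertions of (i)
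follow from \ref{hodge}. Hence $X_\mu$ is a product of log-concave polynomials,
and (ii) follows from \ref{betti}.
\end{proof}

Taking $a=2$, we obtain the following part of the three-row case raised in
\cite[Question 7.1]{PT}.

\begin{corollary}\label{threerows}
If $u$ has three Jordan blocks, two of which have the same size, then the even
Betti numbers of $\CB_u$ are log-concave and unimodal.
\end{corollary}

\begin{remark}\label{example}
Let $\mu=(3,2,2)$, so that $a=m=s=2$, $k=3$ and $r=5$. The elements of
$\Lambda_2$ give the following data.
$$\begin{array}{c|c|c|c}
\beta&w(\beta)&\Omega(\delta,\beta)&\Theta(\beta)\\
\hline
(2,3)&1&2/3&\{0,1,4,5\}\\
(4,1)&2&-1&\{0,1,3,6\}\\
(0,5)&4&1/3&\{0,1,2,7\}
\end{array}$$
Adding the three contributions, we find
$$\begin{aligned}
630\,t\inv V_\mu&=21-70t+63t^2+15t^3-35t^4+7t^7-t^{10}\\
&=(1-t)^5(21+35t+28t^2+15t^3+5t^4+t^5).
\end{aligned}$$
The last factor is $h_\mu$. Multiplying it by $[2]!$ and reversing the order of
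the coefficients, we recover the Betti numbers $1,6,20,43,63,56,21$.
\end{remark}

\begin{remark}\label{limits}
The shape of $\mu$ is used in \ref{addrow}, where a single operation reduces
$Q_\mu$ to a rectangle. We know of no analogue of $Z_\mu$ for an arbitrary
partition. The unimodality problem remains open in general, even for three rows
of distinct lengths.
\end{remark}

\section{The case of rectangles}
For a rectangle, one more factor may be removed from $X_\mu$. The Pieri rule
\cite[III, (3.2)]{Mac} gives, for any non-empty partition $\lambda$, the
recursion
\begin{equation}\label{recursion}
X_\lambda=\sum_j\,[m_j]\,X_{\lambda^{(j)}}.
\end{equation}
Here $j$ runs over the distinct parts of $\lambda$, the integer $m_j$ is the
multiplicity of $j$, and $\lambda^{(j)}$ is obtained by replacing one part $j$
by $j-1$.

\begin{theorem}\label{mainrect}
For all $l,m\ge1$, the polynomial $X_{(m^l)}/[l]!$ is log-concave. If
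$r=l(m-1)$ is at least $3$, its coefficients satisfy \ref{strong}.
\end{theorem}
\begin{proof}
If $m=1$, the polynomial is $1$ by \ref{recursion}. If $m>1$, the same recursion
gives $X_{(m^l)}=[l]X_{(m^{l-1},m-1)}$, and we apply \ref{main}(i) with $a=l-1$
and $k=m-1$.
\end{proof}

These polynomials have two other classical interpretations.

\begin{corollary}\label{classical}
\begin{enumerate}
\item Let $\CN$ be the nilpotent cone in the Lie algebra of $\SL_l(\bbC)$. For
any $n\ge1$, the generating polynomial
$$\sum_i\dim\Hom_{\SL_l}\bigl((\bbC^l)^{\otimes n},\bbC[\CN]_i\bigr)\,t^i$$
of the generalized exponents of $(\bbC^l)^{\otimes n}$ is log-concave.
\item The Touchard--Riordan polynomial $T_l$, which counts the perfect matchings
of $\{1,\dots,2l\}$ by their number of pairs of crossing chords, is log-concave.
\end{enumerate}
\end{corollary}
\begin{proof}
The polynomial in (i) is zero unless $n=lm$ for some $m$. In that case, by
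\cite{He}, the graded multiplicity in $\bbC[\CN]$ of the irreducible module
indexed by a partition $\lambda$ of $n$ is the Kostka--Foulkes polynomial
$K_{\lambda,(m^l)}(t)$, which is the coefficient of $P_{(m^l)}$ in $s_\lambda$.
Since $(\bbC^l)^{\otimes n}$ has character $p_1^n$, the polynomial in (i) is
$X_{(m^l)}$, and \ref{mainrect} applies.

For (ii), iterate \ref{recursion} starting from $(2^l)$. The steps which shorten
a part equal to $2$ contribute $[l]!$ in all. The number of parts equal to $1$
traces out a Dyck path of length $2l$, and a descending step from height $j$
contributes $[j]$. Now read a matching from left to right. The number of open
chords also traces out a Dyck path, and the $j$ ways of closing one of $j$ open
chords create $0,1,\dots,j-1$ crossings with the chords which remain open (\cf\
\cite{To}). Hence $X_{(2^l)}=[l]!\,T_l$, and (ii) is the case $m=2$ of
\ref{mainrect}.
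\end{proof}

\end{document}
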